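\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\Reg}{\textsc{Regret}}

\begin{document}

\title{Tight prophet inequalities with overbooking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gambler sees independent values one at a time, may accept $k$ of them, and is paid the largest value she accepted. What fraction of the expected maximum can she guarantee? This question of Assaf and Samuel-Cahn has remained open for every $k\ge2$. For large $k$, the known algorithms lose a fraction $e^{-\Theta(k)}$, whereas only a loss of $e^{-\Theta(k\log k)}$ was known to be unavoidable.

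We prove that the optimal loss is $\Theta(k^{-3/(2e)}e^{-k/e})$. It is attained by anonymous posted prices that rise after each sale and need no knowledge of the arrival order. The prices balance the probability of selling nothing against the probability of selling out, following an idea that Chawla, Devanur, and Lykouris \cite{CDL} developed for static multi-unit pricing. We also give an exact variational formula for the optimal ratio for every $k$. For $k=2$ we evaluate it: the ratio is $0.7940\ldots$. Finally, when the gambler is paid her $\ell$ largest values, we determine the optimal loss up to a factor polynomial in $k$, for all $\ell\le k$.
\end{abstract}

\section{Introduction}

In the classical prophet inequality \cite{KS,SC}, a gambler observes independent nonnegative random variables with known distributions, one at a time, and accepts one of them on the spot. She can guarantee half of the expected maximum, and no more. In 2000, Assaf and Samuel-Cahn \cite{AS} asked how much she gains from several choices: she may accept up to $k$ variables and keep the best of them. This is now called the \emph{Top-1-of-$k$} problem. We write $\phi_k$ for its optimal competitive ratio and call $1-\phi_k$ the \emph{loss}.

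A series of papers \cite{AS,AGS,EFN,Harb,HHL} has narrowed the range of $\phi_k$ without determining it for any $k\ge2$. For two choices, the best bounds we know of are $0.776\le\phi_2\le0.7943$. For many choices, the loss was known to lie between $1/(2k+2)!$ and $e^{-k/e+o(k)}$, which leaves open even whether an adaptive gambler can make it decay faster than exponentially. This paper answers the following questions.

\begin{center}
\emph{How fast does the loss vanish with $k$, and can posted prices attain that rate?\\
What is the optimal ratio with two choices?}
\end{center}

\paragraph{Overbooking and posted prices.}
Ezra, Feldman, and Nehama \cite{EFN} interpret the problem as overbooking. A seller with one item issues up to $k$ tickets, and in the end gives the item to the ticket holder who values it most. With $\ell$ items this becomes their \emph{$\ell$-out-of-$k$} problem, and $\ell=k$ is the usual multi-unit prophet inequality. Acceptance thresholds play the role of prices, and we refer to them as such. We would like them to depend neither on the identity of a buyer nor on the arrival order.

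\subsection{Our results}

Our main result is that
\begin{equation}\label{eq:main}
1-\phi_k=\Theta\big(k^{-3/(2e)}\,e^{-k/e}\big).
\end{equation}
The algorithm is a ladder of prices with one parameter $h$. When $j$ tickets remain, it asks for the $e^{-jh}$-quantile of the maximum value. It uses only the distribution of the maximum, and its guarantee holds even if the order is chosen after all values are realized. The matching impossibility result holds for all online algorithms, including those that know the order in advance.

We also express $\phi_k$ exactly as an infimum over a single distribution function, through a $k$-step recursion (Theorem~\ref{thm:exact}). For $k=2$ we reduce this to an explicit expression in a sequence of numbers and show that $0.7940<\phi_2<0.7941$ (Theorem~\ref{thm:two}). We do not obtain a closed form for the infimum when $k\ge3$. Table~\ref{tab} compares these results with earlier ones.

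Finally, for the $\ell$-out-of-$k$ problem we show that the optimal loss is $e^{-L}L^k/k!$ up to a factor polynomial in $k$, where $L$ is the geometric mean of $\ell,\ell+1,\dots,k$ (Theorem~\ref{thm:multi}). This gives the exact exponential rate whenever $\ell/k$ stays bounded away from $1$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Earlier explicit bound & This paper\\
\midrule
Achievable ratio, $k=2$ & $0.776$ \cite{Harb} & $0.7940$\\
Unachievable ratio, $k=2$ & $0.7943$ \cite{Harb} & $0.7941$\\
Achievable loss & $e^{-k/e+o(k)}$ \cite{HHL} & $O(k^{-3/(2e)}e^{-k/e})$\\
Unavoidable loss & $1/(2k+2)!$ \cite{EFN} & $\Omega(k^{-3/(2e)}e^{-k/e})$\\
\bottomrule
\end{tabular}
\caption{Bounds for the Top-1-of-$k$ problem.}\label{tab}
\end{table}

\subsection{Our techniques}

\paragraph{The starting point: too few sales against too many.}
Chawla, Devanur, and Lykouris \cite{CDL} study a static price for $k$ units. They bound its competitive ratio by the smaller of two statistics of the demand. The expected fraction sold controls the revenue, that is, the part of the welfare below the price. The probability of not selling out controls the utility, that is, the part above it. They choose the price that equalizes the two, and show that Poisson demand is the worst case. We carry this plan over to overbooking.

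\paragraph{Balancing along a ladder.}
With $k$ prices there are $k+1$ ranges of values, and the algorithm can fail in each. For an evenly spaced ladder we bound the $k+1$ failure rates by a log-convex sequence. Only the two extreme terms then matter: selling nothing, and selling out under Poisson demand. To sell out, the demand must clear every rung, which is a ballot-type event. Its probability carries a factor $k^{-3/2}$, and equalizing it with the probability of no sale gives \eqref{eq:main}.

\paragraph{Poisson demand is the worst case for the optimal algorithm too.}
Given the law of the maximum, the hardest input is a Poisson process of values presented in increasing order. A revenue--utility argument, applied to one acceptance at a time, solves this Poisson game exactly. For $k=2$ the solution splits along the orbits of a single map, and this lets us find the worst law.

\paragraph{The main step: charging the first rejection.}
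Any gambler must reject one of $k+1$ increasing values. With some probability her first rejection was the last arrival, and she regrets it. We exhibit a large family of arrival sequences for which this regret is substantial wherever the first rejection occurs. To lose only a constant factor, we make the values rise slowly in the middle of the process, and show that typical sequences stay far from the ballot barrier there.

\subsection{Related work}

\paragraph{Several choices.}
Assaf and Samuel-Cahn \cite{AS} proved $\phi_k\ge k/(k+1)$. Assaf, Goldstein, and Samuel-Cahn \cite{AGS} obtained recursively defined guarantees, starting with $0.731$, $0.847$, and $0.910$ for $k=2,3,4$. Ezra, Feldman, and Nehama \cite{EFN} proved an exponentially small loss, the bound $\ell e^{-\Omega((k-\ell)^2/k)}$ for general $\ell$, and the impossibility result in Table~\ref{tab}. Harb \cite{Harb} improved the exponent and both bounds for $k=2$.

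The closest earlier algorithm is that of Har-Peled, Harb, and Livanos \cite{HHL}. It uses one threshold and has loss $e^{-\xi}$, where $\Pr[\mathrm{Poisson}(\xi)\ge k]=e^{-\xi}$. By Stirling's formula this has order $k^{-1/(2e)}e^{-k/e}$, a factor $k^{1/e}$ above \eqref{eq:main}. Their tightness result concerns a different model, in which the gambler queries an oracle and faces an almighty adversary.

\paragraph{Multi-unit pricing.}
For $\ell=k$, the static price of \cite{CDL} is worst-case optimal among static prices \cite{JMZ2}, and adaptive policies do better \cite{Alaei,JMZ1}. Prices that rise as the supply falls are studied for combinatorial auctions in \cite{CDHW}.

\paragraph{Tools that we borrow.}
Representing each value as the top point of a Poisson process is the sharding technique of Harb \cite{Harb}. The volume formula in Claim~\ref{cl:vol} is classical in the theory of parking functions; see \cite{PS}. Restricting a first-moment computation to paths that stay away from a barrier is standard for branching processes, where it produces the same constant $3/2$ \cite{Bramson,AR,AF}.

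The last connection also bears on \cite{AGS}. Their three guarantees quoted above agree with $1/(1+e^{-y_{k-2}(1)})$, where $y_0(z)=z$ and $y_j(z)=\int_0^ze^{y_{j-1}}$. These functions count recursive trees of bounded height. In view of \cite{AF}, the guarantee of \cite{AGS} may therefore have the order \eqref{eq:main} as well. We have not verified this and do not use it. It would give neither our price ladder nor the impossibility result.

\section{Model}

An instance is a sequence of independent nonnegative random variables $X_1,\dots,X_n$ with finite means. An online algorithm knows their distributions and their order. It sees the values one at a time, decides immediately whether to accept each, and may accept at most $k$.

\paragraph{Competitive ratio.}
The payoff is the sum of the $\ell$ largest accepted values, and the prophet receives the sum of the $\ell$ largest values. Missing terms count as zero. Let $\phi_{k,\ell}$ be the infimum, over instances, of the ratio between the best expected payoff of an algorithm and that of the prophet. We write $\phi_k=\phi_{k,1}$, and $\ell=1$ unless stated otherwise. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide absolute positive constants.

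\paragraph{Atoms.}
When proving guarantees we assume that the distributions are atomless. This does not affect $\phi_{k,\ell}$. An algorithm can add independent uniform noise from $[0,\eta]$ to the values, which changes both payoffs by at most $\ell\eta$, and $\eta$ can be arbitrarily small.

\paragraph{Positions.}
Let $F$ be a distribution function on $[0,\infty)$ with finite mean $\mean(F)$. We put $F(x)=0$ for $-\infty\le x<0$. The \emph{position} of a value $x$ is $-\ln F(x)$, so large values have small positions. For $\lambda>0$, let
\[
v(\lambda)=\min\{x:F(x)\ge e^{-\lambda}\}.
\]
Then $x\ge v(\lambda)$ if and only if $x$ has position at most $\lambda$. For an instance, $F$ denotes the distribution function of $M=\max_tX_t$.

\begin{claim}[Sharding]\label{cl:shard}
An atomless instance can be coupled with independent Poisson processes $\Pi_1,\dots,\Pi_n$ on $(0,\infty)$ so that their union $\Pi$ has rate one and the position of $X_t$ is $\min\Pi_t$. Here $\min\emptyset=\infty$.
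\end{claim}
\begin{proof}
Let $F_t$ be the distribution function of $X_t$, and let $\Lambda_t(\lambda)=-\ln F_t(v(\lambda))$. These functions are nonnegative and nondecreasing. They sum to $\lambda$, so they are continuous. The position of $X_t$ exceeds $\lambda$ with probability $e^{-\Lambda_t(\lambda)}$. This is the law of the smallest point of a Poisson process with mean function $\Lambda_t$. Sample the rest of each process independently, given its smallest point.
\end{proof}

\paragraph{The Poisson game.}
In the \emph{Poisson game for $F$}, the points of a rate-one Poisson process on $(0,\infty)$ are offered in decreasing order of position. The gambler chooses a finite position at which to start. A point at $\lambda$ has value $v(\lambda)$, so the values arrive in nondecreasing order. The prophet's expected payoff is $\int_0^\infty v(\lambda)e^{-\lambda}d\lambda=\mean(F)$. We write $\val_k(F)$ for the supremum of the gambler's expected payoff with $k$ acceptances.

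\section{The price ladder and the main theorems}\label{sec:main}

\paragraph{Two statistics of a ladder.}
The \emph{ladder with step $h>0$} posts the price $v(jh)$ when $j\ge1$ tickets remain, and accepts any value that meets the current price. It sells nothing with probability $e^{-kh}$. Let $z_1<z_2<\cdots$ be the points of a rate-one Poisson process, and define
\[
\beta_m(h)=\Pr[z_i\le ih\text{ for all }i\le m],\qquad \beta_0(h)=1.
\]
Thus $\beta_k(h)$ is the probability that Poisson demand is able to buy all $k$ tickets. These two statistics control the ratio. Throughout, $\varepsilon_k=k^{-3/(2e)}e^{-k/e}$.

\begin{lemma}\label{lem:ladder}
On every atomless instance, and even if the arrival order depends on the values, the ladder with step $h$ has expected payoff at least
\[
\min\big(1-e^{-kh},\,1-\beta_k(h)\big)\cdot\E[M].
\]
For $h=e^{-1}k^{3/(2k)}$, both $e^{-kh}$ and $\beta_k(h)$ are $O(\varepsilon_k)$.
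\end{lemma}
\noindent We prove the lemma in Section~\ref{sec:ladder}.

\paragraph{Choosing the step.}
As $h$ grows, $e^{-kh}$ decreases continuously from $1$ to $0$ and $\beta_k(h)$ increases continuously from $0$ to $1$. The guarantee is therefore best at the step $h_k$ that solves
\begin{equation}\label{eq:balance}
e^{-kh_k}=\beta_k(h_k).
\end{equation}
For $k=1$ this is Samuel-Cahn's median price \cite{SC}.

\paragraph{The worst case for arbitrary algorithms.}
Given $F$, define nondecreasing functions $H_j:\mathbb R\to[-\infty,\infty)$ by
\begin{equation}\label{eq:H}
H_0(y)=y,\qquad H_j(y)=y-\int_y^\infty\Big(\frac1{F(H_{j-1}(z))}-1\Big)dz,
\end{equation}
where $1/0=\infty$. As we will see, $H_j(y)$ is the value that the gambler must already hold in order to expect $y$ with $j$ acceptances left.

\begin{theorem}\label{thm:exact}
For every $k\ge1$ and every $F$, we have $\val_k(F)=\min\{y:H_k(y)\ge0\}$. Moreover,
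\[
\phi_k=\inf_F\frac{\val_k(F)}{\mean(F)},
\]
where $F$ ranges over distribution functions on $[0,\infty)$ with finite positive mean.
\end{theorem}

\begin{lemma}\label{lem:hard}
For every $k\ge1$ there is an $F$ with $\mean(F)\le3$ and $\mean(F)-\val_k(F)\gtrsim\varepsilon_k$.
\end{lemma}
\noindent These two statements are proved in Sections~\ref{sec:poisson} and~\ref{sec:hard}.

\paragraph{The optimal loss.}
Our main theorem follows.

\begin{theorem}\label{thm:main}
For all $k\ge1$ we have $1-\phi_k\asymp k^{-3/(2e)}e^{-k/e}$. The ladder with step $h_k$ attains a loss of this order.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:ladder} and \eqref{eq:balance} give the upper bound on the loss. Theorem~\ref{thm:exact} and Lemma~\ref{lem:hard} give the lower bound.
\end{proof}

\paragraph{Two choices.}
For a finite sequence $\mathbf x=(x_1,\dots,x_m)$ with $0<x_1\le\dots\le x_m\le1$, put $x_{m+1}=1$, $P_1=1$, and $P_i=x_2\cdots x_i$. Define
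\[
R(\mathbf x)=\sum_{i=1}^m(x_{i+1}-x_i)P_i,\qquad
D(\mathbf x)=P_{m+1}+\sum_{i=1}^m\Big(\frac1{x_i}-1\Big)P_{i+1},\qquad
r^\star=\sup_{\mathbf x}\frac{R(\mathbf x)}{D(\mathbf x)}.
\]

\begin{theorem}\label{thm:two}
We have $\phi_2=1/(1+r^\star)$ and $0.25935<r^\star\le0.25944$. In particular, $0.7940<\phi_2<0.7941$.
\end{theorem}

\paragraph{Several items.}
For general $\ell$, a static price already has the optimal exponential rate.

\begin{theorem}\label{thm:multi}
Let $1\le\ell\le k$, let $L$ be the geometric mean of $\ell,\ell+1,\dots,k$, and let $\theta=e^{-L}L^k/k!$. Then
\[
k^{-7}\,\theta\ \lesssim\ 1-\phi_{k,\ell}\ \lesssim\ k\,\theta,
\]
and a static price attains the upper bound.
\end{theorem}

If $k\to\infty$ and $\ell/k\to\alpha\in[0,1)$, then $L/k\to\kappa=e^{-1}\alpha^{-\alpha/(1-\alpha)}$, with $0^0=1$. The loss is then $\exp(-(\kappa-1-\ln\kappa)k+o(k))$. Theorems~\ref{thm:two} and~\ref{thm:multi} are proved in Sections~\ref{sec:two} and~\ref{sec:multi}.

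\section{The guarantee of a ladder with any step (Lemma~\ref{lem:ladder})}\label{sec:ladder}

We start with a volume formula that is also used in Section~\ref{sec:hard}. For $a>0$, let $Q_m(a)$ be the volume of
\[
\{0<z_1<\dots<z_m:\ z_i\le a+i-1\text{ for all }i\},
\]
with $Q_0(a)=1$. Put $T_m=Q_m(1)$.

\begin{claim}\label{cl:vol}
We have $Q_m(a)=a(a+m)^{m-1}/m!$. For $a\ge1$,
\[
Q_m(a)\lesssim a\,e^{m+a}(m+1)^{-3/2},
\]
and the reverse inequality holds when $m\ge a^2$. In particular, $T_m\asymp e^m(m+1)^{-3/2}$.
\end{claim}
\begin{proof}
Integrating over $z_1$ gives $Q_m(a)=\int_1^{a+1}Q_{m-1}(s)\,ds$, and the formula follows by induction. The estimates follow from Stirling's formula and $(1+a/m)^{m-1}\le e^a$. For $m\ge a^2$ we also have $(1+a/m)^{m-1}\ge e^{a-1/2}/2$.
\end{proof}

\begin{claim}\label{cl:borel}
For every $h>0$, the sequence $(\beta_m(h))_{m\ge0}$ is log-convex.
\end{claim}
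\begin{proof}
The difference $p_m=\beta_{m-1}-\beta_m$ is the probability that $z_i\le ih$ for $i<m$ and that $(0,mh]$ contains no other point. Hence it is given by Borel's formula,
\begin{equation}\label{eq:borel}
p_m=e^{-mh}h^{m-1}T_{m-1}=e^{-mh}\frac{(mh)^{m-1}}{m!}.
\end{equation}
The ratio $p_{m+1}/p_m=he^{-h}(1+1/m)^{m-1}$ increases with $m$, so $(p_m)$ is log-convex. Now $\beta_m=\lim_i\beta_i+\sum_{i\ge1}p_{m+i}$, and sums of log-convex sequences are log-convex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Use the coupling of Claim~\ref{cl:shard}, and call the ticket with price $v(ih)$ \emph{ticket $i$}. Fix $\lambda>0$. Say that the ladder \emph{fails} if some value has position at most $\lambda$ but no accepted value does. Let $j=\min(k,\lceil\lambda/h\rceil-1)$. Then $jh<\lambda$, and $\lambda\le(j+1)h$ unless $j=k$.

Suppose that the ladder fails. No ticket $i\le j$ is sold, since its buyer would have position below $\lambda$. The maximum meets the price of every ticket $i>j$ and is rejected, so all those tickets are sold before it arrives. If $j\ge1$, the maximum is therefore offered ticket $j$, and its position exceeds $jh$. Whatever the arrival order, the process $\Pi$ thus has two properties:
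\begin{enumerate}
\item[(a)] its smallest point lies in $(jh,\lambda]$;
\item[(b)] for each $i\in\{j+1,\dots,k\}$, it has at least $i-j$ points in $(\lambda,ih]$, namely the positions of the buyers of tickets $j+1,\dots,i$.
\end{enumerate}
These events concern disjoint regions and are independent. Event (a) has probability $e^{-jh}-e^{-\lambda}\le e^{-jh}(1-e^{-\lambda})$. Event (b) has probability at most $\beta_{k-j}$, because $(\lambda,ih]$ has length at most $(i-j)h$. By Claim~\ref{cl:borel} and $\beta_0=1$,
\[
\frac{\Pr[\text{failure}]}{1-e^{-\lambda}}\le e^{-jh}\beta_{k-j}\le\big(e^{-kh}\big)^{j/k}\beta_k^{\,1-j/k}\le\max\big(e^{-kh},\beta_k\big).
\]
Let $\rho=\min(1-e^{-kh},1-\beta_k)$. We have shown that the payoff is at least $v(\lambda)$ with probability at least $\rho(1-e^{-\lambda})$. Since $v(\lambda)>x$ whenever $\lambda<-\ln F(x)$, the payoff exceeds $x$ with probability at least $\rho(1-F(x))$. Integrating over $x$ proves the first statement.

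Now take $h=e^{-1}k^{3/(2k)}$. Then $e^{-1}\le h<0.64$, so $q=he^{1-h}<0.92$. Also $\beta_m\to0$ by the law of large numbers. By \eqref{eq:borel} and Stirling's formula,
\[
\beta_k=\sum_{m>k}p_m\lesssim\sum_{m>k}m^{-3/2}q^m\lesssim k^{-3/2}(eh)^ke^{-kh}=e^{-kh}.
\]
Finally, $e^x\ge1+x$ gives $kh\ge k/e+\frac3{2e}\ln k$, so $e^{-kh}\le\varepsilon_k$.
\end{proof}

\section{The Poisson game is the worst case (Theorem~\ref{thm:exact})}\label{sec:poisson}

The proof has three steps. We solve the Poisson game (Section~\ref{ss:solve}), show that no instance is harder (Section~\ref{ss:dom}), and show that finite instances come arbitrarily close to it (Section~\ref{ss:finite}).

\subsection{Solving the Poisson game}\label{ss:solve}

Let $G_j^F(b)$, or simply $G_j(b)$, be the value of the Poisson game for a gambler who already holds $b\ge0$ and has $j$ acceptances left. It is finite, nondecreasing, and $1$-Lipschitz in $b$, and $\val_k(F)=G_k(0)$.

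\begin{claim}\label{cl:game}
We have $G_j(b)\le y$ if and only if $b\le H_j(y)$. For $j\ge1$, the value $G_j(b)$ is approached by policies that start at some finite position $\tau\ge0$ and accept the first point they see.
\end{claim}
\begin{proof}
We use induction on $j$; the case $j=0$ is immediate. After a first acceptance at position $\lambda$, the optimal continuation value is
\[
W(\lambda)=G_{j-1}\big(\max(b,v(\lambda))\big),
\]
since the points already passed are worth at most $v(\lambda)$.\footnote{Nearly optimal continuations can be chosen measurably by rounding the value held down to a fine grid.} Define
\[
I(y)=\int_0^\infty(W(\lambda)-y)^+e^\lambda\,d\lambda.
\]
We first show that $G_j(b)\le y$ if and only if $I(y)\le y-b$.

Suppose that $I(y)\le y-b$, and fix a policy. Let $q(\lambda)$ be the probability that it accepts nothing before reaching $\lambda$, and let $q_0$ be the probability that it accepts nothing at all. The position of the first acceptance has density at most $q(\lambda)$. With probability $e^{-\lambda}$ no point follows $\lambda$, so $q(\lambda)\le e^\lambda q_0$. Splitting the payoff at $y$ gives
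\[
\E[\text{payoff}]-y\le\int_0^\infty q(\lambda)(W(\lambda)-y)^+d\lambda-q_0(y-b)\le q_0\big(I(y)-(y-b)\big)\le0.
\]

Suppose instead that $I(y)>y-b$. If $y<b$, accepting nothing (that is, $\tau=0$) earns more than $y$. Otherwise, since $W$ is nonincreasing, some finite $\tau$ satisfies $\int_0^\tau(W(\lambda)-y)e^\lambda d\lambda>y-b$. Starting at $\tau$ and accepting the first point is worth
\[
y+e^{-\tau}\Big(\int_0^\tau(W(\lambda)-y)e^\lambda d\lambda-(y-b)\Big)>y.
\]
This proves the equivalence and the statement about policies.

It remains to compute $I(y)$. Let $y\ge G_{j-1}(b)$ and $z\ge y$. By induction, $W(\lambda)>z$ exactly when $v(\lambda)>H_{j-1}(z)$, that is, when $\lambda<-\ln F(H_{j-1}(z))$. Fubini's theorem then gives $I(y)=y-H_j(y)$, as required. If $y<G_{j-1}(b)$, then $I(y)=\infty$ and $b>H_{j-1}(y)\ge H_j(y)$, so both conditions fail. The inequality $H_j\le H_{j-1}$ used here follows from \eqref{eq:H} by induction.
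\end{proof}

\subsection{Reducing an instance to the Poisson game}\label{ss:dom}

\begin{claim}\label{cl:dom}
Consider an atomless instance whose maximum has distribution function $F$. The optimal expected payoff of a gambler who holds $b$ and has $j$ acceptances left is at least $G_j^F(b)$.
\end{claim}
\begin{proof}
We use induction on $j$, for all instances at once. Both quantities equal $b$ when $j=0$ or the instance is empty. Let $\sigma$ be a policy for the Poisson game that starts at $\tau$ and accepts the first point. Run it on the process $\Pi$ of Claim~\ref{cl:shard}. The real gambler accepts the first $X_t$ with position at most $\tau$ and then continues optimally. If there is no such $t$, then $\Pi$ has no point in $(0,\tau]$ and both earn $b$.

Otherwise let $\lambda_t=\min\Pi_t\le\tau$ and $b'=\max(b,X_t)$. Condition on $t$, on $X_t$, on $\Pi_1,\dots,\Pi_t$, and on all points of $\Pi$ at positions at least $\lambda_t$. Once $\sigma$ has passed $\lambda_t$, it has used at least one acceptance and holds at most $b'$.

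The points that $\sigma$ has yet to see all belong to $\Pi_{t+1},\dots,\Pi_n$, and the conditioning does not change their law. Put $F'=F_{t+1}\cdots F_n$. Their values form a Poisson process in which the mean number of values above $x$ is $-\ln F'(x)$, for each $x\ge X_t$. Here we use that every $F_s$ is constant on any interval on which $F$ is constant and positive. Above $b'$, these values therefore have the same law as in the Poisson game for $F'$.

It follows that the conditional expected payoff of $\sigma$ is at most $G_{j-1}^{F'}(b')$. By induction, the real gambler obtains at least this much from $X_{t+1},\dots,X_n$. Take expectations, and then the supremum over $\sigma$ using Claim~\ref{cl:game}.
\end{proof}

\subsection{Approximating the Poisson game by instances}\label{ss:finite}

We state this step for every $\ell$, for use in Section~\ref{sec:multi}.

\begin{claim}\label{cl:finite}
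For every $F$ with finite positive mean, $\phi_{k,\ell}$ is at most the ratio between the gambler's optimal value and the prophet's value in the Poisson game for $F$, when both are paid their $\ell$ largest values.
\end{claim}
\begin{proof}
Cut $(0,N]$ into cells of length $2^{-N}$ and list them in decreasing order of position. To a cell with right endpoint $\lambda$ assign a variable that equals $v(\lambda)$ if the cell contains a point, and $0$ otherwise. These variables are independent.

A gambler in the Poisson game can imitate any algorithm for this instance. She learns that a variable is nonzero at the first point of its cell, and that point is worth at least as much as the variable. So no algorithm earns more than the value of the game. Since $v$ has only countably many discontinuities, the prophet's payoff converges almost surely to that in the Poisson game as $N\to\infty$. It is dominated by $\ell\,v(\min\Pi)$, so its expectation converges too.
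\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Claim~\ref{cl:game} with $b=0$ gives the formula for $\val_k(F)$. Claim~\ref{cl:dom} shows that $\phi_k$ is at least the infimum, and Claim~\ref{cl:finite} shows that it is at most the infimum.
\end{proof}

\section{A hard Poisson game (Lemma~\ref{lem:hard})}\label{sec:hard}

Let $K=k+1$ and $h=e^{-1}K^{3/(2K)}$. We measure positions in units of $h$, so the process has rate $h$. A point at $z\ge K$ is worth nothing. A point at $z\in(0,K)$ is worth
\[
u(z)=1+\int_z^K\pi(t)\,dt,\qquad\text{where}\quad\pi(t)=\frac1{(1+t)^2}+\frac1{(1+K-t)^2}.
\]
This defines a Poisson game with $1\le u\le3$, so $\mean(F)\le3$.

We record three facts about $h$:
\begin{equation}\label{eq:hfacts}
h^KT_K\asymp1,\qquad e^{-hK}\asymp\varepsilon_k,\qquad (eh)^j\lesssim j^{3/2}\quad(1\le j\le K).
\end{equation}
The first follows from Claim~\ref{cl:vol}. The second holds because $hK=K/e+\frac3{2e}\ln K+O(1)$. For the third, the function $\frac jK\ln K-\ln j$ is convex in $j$ and is at most $1/e$ at $j=1$ and at $j=K$.

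\subsection{Typical sequences stay away from the barrier}

A \emph{parking sequence} is a tuple $0<z_1<\dots<z_K$ with $z_j\le j$ for all $j$. The set of parking sequences has volume $T_K$. The gambler meets the points in the order $z_K,\dots,z_1$. We write
\[
d_j=j-z_j\quad(j\le K),\qquad \Delta_j=z_{j+1}-z_j,\quad m_j=\min(j,K-j)\quad(j<K).
\]
For $0\le d<j$, let $S_j(d)$ be the volume of the possible values of $(z_1,\dots,z_{j-1})$ given $d_j=d$.

\begin{claim}\label{cl:section}
$S_j(d)\lesssim(1+d)^2e^{j-d}j^{-3/2}$.
\end{claim}
\begin{proof}
For $d<1$ use $S_j(d)\le T_{j-1}$. For $d\ge1$ let $m=\lceil d^2\rceil$. Any tuple counted by $S_j(d)$ lies below $j-d$. Append $m$ points above $j-d$ so that the constraints $z_i\le i$ continue to hold. The appended points range over a set of volume $Q_m(d)$. Hence $S_j(d)\,Q_m(d)\le T_{j-1+m}$. By Claim~\ref{cl:vol}, $T_{j-1+m}\lesssim e^{j+m}j^{-3/2}$ and $Q_m(d)\gtrsim d^{-2}e^{m+d}$.
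\end{proof}

Given $\eta>0$, call a parking sequence \emph{good} if every $j<K$ satisfies
\begin{equation}\label{eq:good}
\min(1,\Delta_j)\ge\eta\,m_j^2\,e^{-d_j/2}.
\end{equation}

\begin{claim}\label{cl:good}
There is an absolute constant $\eta>0$ for which the good sequences have volume at least $T_K/2$.
\end{claim}
\begin{proof}
Draw a parking sequence uniformly and fix $j<K$. Given $d_j=d$ and $\Delta_j=\Delta\le d+1$, the points above $z_{j+1}$ range over a set of volume $Q_{K-j-1}(d+2-\Delta)$. By Claims~\ref{cl:vol} and~\ref{cl:section}, the joint density of $(d_j,\Delta_j)$ is
\[
\frac{S_j(d)\,Q_{K-j-1}(d+2-\Delta)}{T_K}\lesssim(1+d)^3e^{-\Delta}\Big(\frac K{j(K-j)}\Big)^{3/2}\lesssim(1+d)^3e^{-\Delta}m_j^{-3/2}.
\]
For any $s>0$, the integral of $e^{-\Delta}$ over $\{\Delta>0:\min(1,\Delta)<s\}$ is at most $\min(1,s)\le s^{1/8}$. The probability that \eqref{eq:good} fails at $j$ is therefore
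\[
\lesssim m_j^{-3/2}\int_0^\infty(1+d)^3\big(\eta\,m_j^2e^{-d/2}\big)^{1/8}\,\mathrm{d}d\lesssim\eta^{1/8}m_j^{-5/4}.
\]
The sum over $j$ is $O(\eta^{1/8})$, uniformly in $K$. Choose $\eta$ so that it is at most $1/2$.
\end{proof}

\subsection{Charging the first rejection}

Fix $\eta$ as in Claim~\ref{cl:good}, and set $u(z_{K+1})=0$ by convention. The next claim says that the cost of rejecting $z_j$ pays for all possible continuations of the sequence.

\begin{claim}\label{cl:charge}
Suppose that $j=K$, or that $j<K$ and \eqref{eq:good} holds at $j$. Then
\[
h^{j-1}S_j(d_j)\lesssim u(z_j)-u(z_{j+1}).
\]
\end{claim}
\begin{proof}
Write $d=d_j$. By Claim~\ref{cl:section}, \eqref{eq:hfacts}, and $h\ge1/e$, the left side is $\lesssim(1+d)^2e^{-d}$. This is bounded, which settles the case $j=K$ because $u\ge1$.

Let $j<K$. Every $t\in[z_j,z_j+\min(1,\Delta_j)]$ satisfies $1+t\le j+2$ and $1+K-t\le1+K-j+d$. Hence
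\[
\pi(t)\ge(2+m_j+d)^{-2}\ge\big(3m_j(1+d)\big)^{-2}.
\]
By \eqref{eq:good},
\[
u(z_j)-u(z_{j+1})\ge\frac{\eta\,e^{-d/2}}{9(1+d)^2}\gtrsim(1+d)^2e^{-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Fix a policy. By conditioning on its internal randomness and on the worthless points, we may assume that it is deterministic and sees only the points in $(0,K)$. Let $\Reg$ be the expected difference between the prophet's payoff and the policy's payoff. This difference is never negative.

Let $A_j$ be the set of tuples $0<z_j<\dots<z_K$ with the following properties: $z_i\le i$ for all $i\ge j$; condition \eqref{eq:good} holds at $j$ if $j<K$; and the policy, when offered these points, accepts $z_K,\dots,z_{j+1}$ and rejects $z_j$.

The policy cannot accept all $K=k+1$ points of a good sequence. If $z_j$ is the first point it rejects, then $(z_j,\dots,z_K)\in A_j$. Claims~\ref{cl:good} and~\ref{cl:charge} give
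\begin{equation}\label{eq:first}
\frac12h^KT_K\le\sum_{j=1}^Kh^{K-j+1}\int_{A_j}h^{j-1}S_j(d_j)\lesssim\sum_{j=1}^Kh^{K-j+1}\int_{A_j}\big(u(z_j)-u(z_{j+1})\big).
\end{equation}

The event that the points in $(0,K)$ are exactly $z_j,\dots,z_K$ has density $e^{-hK}h^{K-j+1}$. If this tuple lies in $A_j$, the prophet earns $u(z_j)$ and the policy earns $u(z_{j+1})$. Different values of $j$ give disjoint events. So the last sum in \eqref{eq:first} is at most $e^{hK}\Reg$. By \eqref{eq:hfacts}, $\Reg\gtrsim\varepsilon_k$.
\end{proof}

\section{The optimal ratio for two choices (Theorem~\ref{thm:two})}\label{sec:two}

In this section $H=H_1$. We first reduce the infimum over $F$ to the supremum $r^\star$, and then evaluate $r^\star$.

\subsection{Reducing to a single orbit}

\begin{claim}\label{cl:orbit}
Every $F$ satisfies $\mean(F)\le(1+r^\star)\val_2(F)$.
\end{claim}
\begin{proof}
Fix $y>\val_2(F)$ and let $b_0=H(y)$. Since $H_2$ is finite at a point below $y$, we have $F(b_0)>0$, and in particular $b_0\ge0$. On $[y,\infty)$ the function $H$ has slope $1/F\in[1,1/F(b_0)]$ almost everywhere. It is thus a bi-Lipschitz bijection onto $[b_0,\infty)$. Its inverse $G$ satisfies $G(b)\ge b$, and $G'(b)=F(G(b))$ almost everywhere.

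Let $b_i=G^i(b_0)$, where $G^i$ is the $i$-th iterate. Then $b_1=y$ and $b_i-b_{i-1}=\int_{b_i}^\infty(1/F-1)$. Whether or not the $b_i$ are bounded, it follows that $b_i-b_{i-1}\to0$ and that $F=1$ beyond $\sup_ib_i$.

For $s\in[b_0,b_1)$ put $x_i=F(G^{i-1}(s))$. This sequence is nondecreasing, and the derivative of $G^{i-1}$ at $s$ is $P_i=x_2\cdots x_i$. Changing variables on each interval $[b_{i-1},b_i)$ gives
\begin{align*}
\mean(F)&\le b_0+\int_{b_0}^\infty(1-F)=b_0+\int_{b_0}^{b_1}\sum_{i\ge1}(1-x_i)P_i\,ds,\\
y&=b_0+\int_{b_1}^\infty\Big(\frac1F-1\Big)=b_0+\int_{b_0}^{b_1}\sum_{i\ge1}(1-x_{i+1})P_i\,ds,\\
y&\ge\int_{b_1}^\infty\Big(\frac1{F(H(z))}-1\Big)dz=\int_{b_0}^{b_1}\sum_{i\ge1}\Big(\frac1{x_i}-1\Big)P_{i+1}\,ds.
\end{align*}
The third line is the inequality $H_2(y)\ge0$. The definition of $r^\star$, applied to $(x_1,\dots,x_m)$, implies
\[
\sum_{i<m}(x_{i+1}-x_i)P_i\le r^\star\Big(\sum_{i<m}\Big(\frac1{x_i}-1\Big)P_{i+1}+\frac{P_m}{x_m}\Big).
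\]
Integrate over $s$ and let $m\to\infty$. The integral of $P_m/x_m$ is at most $(b_m-b_{m-1})/F(b_0)$, which tends to zero. The three lines above then give $\mean(F)-y\le r^\star y$. Let $y$ decrease to $\val_2(F)$.
\end{proof}

\begin{claim}\label{cl:stair}
Every sequence $\mathbf x$ satisfies $\phi_2\le D(\mathbf x)/(D(\mathbf x)+R(\mathbf x))$.
\end{claim}
\begin{proof}
If all entries equal $1$, then $R=0$ and the claim is trivial. Otherwise, entries equal to $1$ can be dropped without changing $R$ or $D$, so assume $x_m<1$. We have
\begin{equation}\label{eq:tele}
1=P_{m+1}+\sum_{i=1}^m(1-x_{i+1})P_i\le D,
\end{equation}
because the sum telescopes and $(1-x_{i+1})P_i=(1/x_{i+1}-1)P_{i+1}$.

Set $b_0=D-1\ge0$ and $b_i=b_{i-1}+P_i$ for $i\le m$, so that $b_1=D$. For small $\eta>0$, define $F$ to be $0$ below $b_0$ and $x_i$ on $[b_{i-1},b_i)$. After $b_m$, let it equal $1-\eta$ on an interval of length $P_m(1-\eta)/\eta$, and $1$ from then on.

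Then $\int_{b_m}^\infty(1/F-1)=P_m$, so $H(b_m)=b_{m-1}$. Since $H$ has slope $1/F$, it follows that $H(b_i)=b_{i-1}$ for $1\le i\le m$. Let $G$ be the inverse of $H$ on $[b_0,\infty)$. On $[b_{i-1},b_i)$ we have $F(G(b))\le x_{i+1}$. Substituting $z=G(b)$,
\[
\int_{b_1}^\infty\Big(\frac1{F(H(z))}-1\Big)dz=\int_{b_0}^\infty\Big(\frac1{F(b)}-1\Big)F(G(b))\,db\le\sum_{i=1}^m\Big(\frac1{x_i}-1\Big)P_{i+1}+P_m=D.
\]
Thus $H_2(b_1)\ge0$ and $\val_2(F)\le D$. As $\eta\to0$, the mean of $F$ tends to $b_0+\sum_i(1-x_i)P_i+P_m$. By the identity in \eqref{eq:tele}, this equals $D+R$. Apply Theorem~\ref{thm:exact}.
\end{proof}

\subsection{Evaluating the supremum}

\begin{claim}\label{cl:num}
$0.25935<r^\star\le0.25944$.
\end{claim}
\begin{proof}
For $\mathbf x=(0.47,0.85,0.977)$ we have $R>0.50705$ and $D<1.95507$, which gives the lower bound.

For the upper bound, let $r=0.25944$ and fix $\mathbf x$. Write $\mathbf x'=(x_2,\dots,x_m)$, with $R=0$ and $D=1$ for the empty sequence. Then
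\begin{equation}\label{eq:RD}
R(\mathbf x)=x_2-x_1+x_2R(\mathbf x'),\qquad D(\mathbf x)=x_2\Big(\frac1{x_1}-1\Big)+x_2D(\mathbf x').
\end{equation}

\emph{Case I: $x_1<1/6$.} Using $R(\mathbf x')\le1-x_2$ and $x_2+x_1/x_2\ge2\sqrt{x_1}$, we get
\[
\frac RD\le\Big(2-x_2-\frac{x_1}{x_2}\Big)\frac{x_1}{1-x_1}\le\frac{2x_1}{1+\sqrt{x_1}}<0.24.
\]

\emph{Case II: $x_1\ge1/6$.} Define $B_{m+1}=0$ and
\[
B_i=r(1-x_i)(1-x_{i+1})-x_i(1-x_{i+1})^2+x_iB_{i+1}.
\]
Induction on $m$, using \eqref{eq:RD}, shows that
\begin{equation}\label{eq:B}
x_1(R-rD)=x_1(1-x_1)-r+B_1.
\end{equation}
Let $a=0.019$, so that $r^2<0.06731<4a(1-6a)$. We claim that $B_i\le a(1-x_i)^2/x_i$ for all $i$. This holds for $i=m+1$. If it holds for $i+1$, then with $w=1-x_{i+1}$,
\[
B_i\le r(1-x_i)w-x_i(1-6a)w^2\le\frac{r^2(1-x_i)^2}{4x_i(1-6a)}\le\frac{a(1-x_i)^2}{x_i}.
\]
Now put $w=1-x_2\in[0,5/6]$. Inserting the bound on $B_2$ into \eqref{eq:B} gives
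\[
x_1(R-rD)\le-x_1^2+x_1\,g(w)-r(1-w),\qquad g(w)=1-rw-w^2+\frac{aw^2}{1-w}.
\]
The right side is at most $-\big(x_1-\sqrt{r(1-w)}\big)^2\le0$ provided that
\[
f(w):=2\sqrt{r(1-w)}-g(w)\ge0.
\]
To check this, expand around $w_0=0.15$:
\[
f(w)=f(w_0)+f'(w_0)(w-w_0)+J(w)(w-w_0)^2,\qquad J(w)=\int_0^1(1-s)f''\big(w_0+s(w-w_0)\big)ds.
\]
Since $f'''(w)=-\frac34\sqrt r\,(1-w)^{-5/2}-6a(1-w)^{-4}<0$, the function $J$ is decreasing. Direct evaluation gives
\[
1.1\cdot10^{-4}<f(w_0)<1.2\cdot10^{-4},\qquad|f'(w_0)|<4\cdot10^{-4},\qquad f(5/6)>0.247.
\]
Hence $J(w)\ge J(5/6)>1/2$ on $[0,5/6]$, and $f(w)\ge f(w_0)-f'(w_0)^2/2>0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Theorem~\ref{thm:exact} and Claim~\ref{cl:orbit} give $\phi_2\ge1/(1+r^\star)$. Claim~\ref{cl:stair} gives the reverse inequality, and Claim~\ref{cl:num} gives the numerical bounds.
\end{proof}

\section{Overbooking with several items (Theorem~\ref{thm:multi})}\label{sec:multi}

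By the choice of $L$, we have $\ell\le L\le k$ and
\begin{equation}\label{eq:L}
\frac{L^k}{k!}=\frac{L^{\ell-1}}{(\ell-1)!}.
\end{equation}
In other words, Poisson demand with mean $L$ is as likely to fall one short of the $\ell$ items as to take exactly all $k$ tickets.

\begin{proof}[Proof of the upper bound on the loss]
If $n\le k$, accept everything. Otherwise post a price $p$ for which the number $Z$ of values at least $p$ has mean $L$. We show that the competitive ratio is at least
\begin{equation}\label{eq:mudelta}
\min\Big(\frac1\ell\E[\min(Z,\ell)],\ \Pr[Z\le k-1]\Big).
\end{equation}
For $\ell=k$, this is the bound of \cite{CDL}.

Each payoff is the integral over $y>0$ of the number of paid values that are at least $y$. For $y<p$ this number is at least $\min(Z,\ell)$ for the algorithm and at most $\ell$ for the prophet.

For $y\ge p$, fix $t$ and condition on a value $X_t\ge y$. Consider the event that $X_t$ is among the $\ell$ largest values, and the event that at most $k-1$ other values meet the price. If both occur, $X_t$ is accepted and paid. Both events are decreasing in the other values, so they are nonnegatively correlated by Harris's inequality \cite{Harris}. The second has probability at least $\Pr[Z\le k-1]$. Summing over $t$ and integrating over $y$ proves \eqref{eq:mudelta}.

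The loss is thus at most $\max(\Pr[Z\le\ell],\Pr[Z\ge k])$. The variable $Z$ is a sum of independent Bernoulli variables. Chernoff's bounds, the inequality $m!\le e\sqrt m\,(m/e)^m$, and \eqref{eq:L} give
\[
\Pr[Z\le\ell]\le e^{-L}\Big(\frac{eL}\ell\Big)^\ell\le e\sqrt\ell\cdot\frac L\ell\,\theta\le ek\,\theta,\qquad
\Pr[Z\ge k]\le e^{-L}\Big(\frac{eL}k\Big)^k\le e\sqrt k\,\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound on the loss]
We repeat the argument of Section~\ref{sec:hard} with $K=k+1$, rate $h=L/K$, and values $u(z)=2-z/K$ on $(0,K)$. The prophet earns at most $2\ell$.

This time, call a parking sequence good if $\Delta_j\ge1/(2K^2)$ for all $j<K$. By a union bound over pairs of points, the increasing tuples in $(0,K)^K$ that violate this condition have volume at most $K^{K-1}/(2\,K!)\le T_K/2$. So the good sequences have volume at least $T_K/2$. Fix a deterministic policy and define $A_j$ as before, with the new condition in place of \eqref{eq:good}. The first inequality in \eqref{eq:first} still holds.

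We claim that, for $z_j\le j$,
\begin{equation}\label{eq:multi}
h^{j-1}S_j(d_j)\le\frac{(hz_j)^{j-1}}{(j-1)!}\le e\sqrt K\sum_{i=0}^{\ell-1}\frac{(hz_j)^i}{i!}.
\end{equation}
The first inequality drops the parking constraints. The second is trivial for $j\le\ell$. For $j\ge\ell$, the middle expression divided by the last term of the sum is at most
\[
\psi_j=\frac{(hj)^{j-\ell}(\ell-1)!}{(j-1)!}=h^{j-\ell}\,j^{1-\ell}\,(\ell-1)!\cdot\frac{j^j}{j!}.
\]
Here $\psi_\ell=1$, and $\psi_K=1$ by \eqref{eq:L}. Replacing $j^j/j!$ by $e^j$ multiplies $\psi_j$ by a factor between $1$ and $e\sqrt K$, and makes the sequence log-convex. Hence $\psi_j\le e\sqrt K$ for $\ell\le j\le K$, which proves \eqref{eq:multi}.

Consider the event that the first points offered in $(0,K)$ form a tuple in $A_j$ and at most $\ell-1$ points follow them. Its density on $A_j$ is $e^{-L}h^{K-j+1}\sum_{i<\ell}(hz_j)^i/i!$. These events are disjoint for different $j$, since they specify when the first rejection occurs. On such an event, the rejected point $z_j$ is among the $\ell$ best, and every point outside the $\ell$ best is worth at most $u(z_{j+1})$. The policy therefore falls short of the prophet by at least $u(z_j)-u(z_{j+1})\ge1/(2K^3)$. Together with \eqref{eq:multi}, this gives
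\[
\frac12h^KT_K\le e\sqrt K\cdot e^L\cdot2K^3\cdot\Reg.
\]
Finally, $h^KT_K\ge L^K/(K\cdot K!)\ge L^k/(K^2\,k!)$. So $\Reg\gtrsim K^{-11/2}\theta$. Divide by $2\ell\le2K$ and apply Claim~\ref{cl:finite}.
\end{proof}

\section{Discussion}

Balancing too few sales against too many, under Poisson demand, turns out to be nearly the best that any online algorithm can do with overbooking. With one price it gives the optimal exponential rate for any number of items. For one item, a ladder of prices gives the optimal loss up to a constant factor. Knowing the individual distributions and the arrival order is therefore worth at most a constant factor in the loss.

Several questions remain. We have not shown that $(1-\phi_k)/\varepsilon_k$ converges. The orbit decomposition of Section~\ref{sec:two} relies on there being a single map $H_1$, and evaluating the formula of Theorem~\ref{thm:exact} for $k\ge3$ seems to need a new idea. Finally, the upper bound in Theorem~\ref{thm:multi} is informative only when $k-\ell$ is at least of order $\sqrt{k\log k}$. It would be interesting to find the polynomial factor for all $\ell$, which would connect Theorem~\ref{thm:main} to the $\Theta(1/\sqrt k)$ loss of the multi-unit prophet inequality.

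\end{document}
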